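\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{obs}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\inte}{int}

\title{\sc Surgery and the existence of\\ $k$-contact structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a surgery theorem for $k$-contact structures with $k\geq3$.
Let a closed $n$-manifold be obtained from a manifold with a free action of the
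$k$-torus by surgeries of index at most $n/2-2k-3$. It is $k$-contact whenever the
trace of the surgeries has Euler characteristic zero. If $n$ is odd and large,
an even Euler characteristic is enough. For such manifolds this solves the existence
problem in even dimensions and, in the orientable case, in large dimensions
$n\equiv1\pmod4$: the only obstructions are the Euler characteristic and the Kervaire
semicharacteristic. The examples include sphere bundles over arbitrary closed bases of
Euler characteristic zero, connected sums of products of spheres, and simply connected
manifolds on which no $2$-torus acts locally freely.
\end{abstract}

\noindent\textbf{MSC\,2020 codes:} 53D10, 53C15, 57R65, 57R25, 37C85

\tableofcontents

\section{Introduction}

Much of what is known about closed contact manifolds rests on the possibility of
building them by surgery. Handles up to the middle dimension can be attached within the
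contact category \cite{El,We}, and the existence of a contact structure is now known to be
a purely homotopical question \cite{BEM}.

Gaset, Gr\`acia, Mu\~noz-Lecanda, Rivas and Rom\'an-Roy \cite{GGMRR} introduced
$k$-contact manifolds as phase spaces for dissipative field theories in $k$ independent
variables. The theory has since acquired a Lagrangian side \cite{GGMRR2} and many
applications \cite{LLK}, but little is known about which closed manifolds carry these
structures. The closest work is that of de Lucas, Rivas and Sobczak \cite{LRS}. They give
compact examples, on Lie groups and on products of contact manifolds among others, and they
record the obstructions that come from the existence of $k$ independent vector fields. For a
more restrictive notion, Finamore \cite{Fi} discusses products, flat torus bundles and
Almeida's Weyl chamber actions. We know of no general method for changing the topology
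of a $k$-contact manifold when $k>1$.

There is a clear reason for this. The Reeb vector fields of a $k$-contact structure commute
and are everywhere independent. Already this requirement is restrictive: by Lima's theorem
\cite{Li} the parallelizable manifold $S^3$ has no two such fields, and their maximal
number is not additive under products \cite{TW}. A $k$-contact structure asks for more,
namely an invariant complement to the orbits whose curvature has no kernel. These conditions
are not open, and an ordinary handle cannot carry Reeb fields tangent to its boundary.

Our main result (Theorem~\ref{surgery}) says that surgery is nevertheless possible in
almost the whole range below the middle dimension. Let $k\geq3$, let the torus $\T^k$ act
freely on a closed $n$-manifold $V$, and let $W$ be a connected cobordism from $V$ to $M$
with handles of indices $1,\dots,s$. We prove that
$$
n\geq 2s+4k+6\quad\text{and}\quad\chi(W)=0
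\qquad\Longrightarrow\qquad
M\text{ is $k$-contact}.
$$
No equivariance is required of the handles, and there is no condition on fundamental groups
or tangent bundles. When $n$ is odd and $n\geq4^{k+2}$, it suffices that $\chi(W)$ be even
(Theorem~\ref{odd}). The resulting conditions are necessary and sufficient for even $n$, and
for orientable manifolds of these dimensions with $n\equiv1\pmod 4$
(Theorem~\ref{classification}). We do not obtain a full $h$-principle. In particular,
spheres and the case $k=2$ are not covered.

The proof replaces the free action by a \emph{torus atlas}, a family of free actions on open
sets that commute on overlaps. This is a special case of the polarized $T$-structures of
Cheeger and Gromov \cite{CG}. The idea of changing the acting torus inside a chart before a
cut-and-paste operation comes from the connected sum construction for $T$-structures
\cite{Gr,PP}. Our handles $\T^k\times D^j\times D^r$ are Asimov's round handles \cite{As}
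when $k=1$, and combining connection forms with invariant coefficients goes back to Lutz
\cite{Lu}. To these ideas we add three steps: a passage from torus atlases to $k$-contact
forms, a surgery procedure that can be repeated indefinitely with at most three charts
overlapping, and a way of trading ordinary handles for toral ones.

Section~\ref{prel} collects the definitions and the topological tools.
Section~\ref{atlases} introduces torus atlases and constructs the $k$-contact forms. The
surgery theorem is proved in Section~\ref{sect-surgery}, and Section~\ref{existence}
derives the existence criteria. Examples are given in Section~\ref{examples}.

Manifolds and actions are smooth, corners are rounded without comment, and closed manifolds
may be disconnected.

\section{Preliminaries}
\label{prel}

\subsection{\texorpdfstring{$k$}{k}-contact manifolds}

\begin{dfn}[\cite{GGMRR}]
A \textbf{$k$-contact structure} on $M$ is an $\R^k$-valued $1$-form
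$\eta=(\eta^1,\dots,\eta^k)$ such that $\mathcal D^{\rm C}=\bigcap_a\ker\eta^a$ has
corank $k$, $\mathcal D^{\rm R}=\bigcap_a\ker\d\eta^a$ has rank $k$, and
$\mathcal D^{\rm C}\cap\mathcal D^{\rm R}=0$.
\end{dfn}

Equivalently, there are vector fields $X_1,\dots,X_k$, the \textbf{Reeb vector fields}, with
\begin{equation}\label{reeb}
\eta^b(X_a)=\delta^b_a\,,\qquad \mathcal D^{\rm R}=\langle X_1,\dots,X_k\rangle\,.
\end{equation}
Hence a closed $k$-contact manifold has $\chi(M)=0$. A second obstruction is the real
\textbf{Kervaire semicharacteristic} $\kappa(M)=\sum_i\dim H^{2i}(M;\R)\bmod 2$.

\begin{thm}[Atiyah \cite{At}]\label{atiyah}
A closed orientable manifold of dimension $4j+1$ with two everywhere independent vector
fields has $\kappa=0$.
\end{thm}

\subsection{Handles and general position}

\begin{dfn}
A closed manifold $M$ is \textbf{obtained from $V$ by surgeries of index at most $s$}, with
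\textbf{trace} $W$, if $W$ is a compact connected cobordism from $V$ to $M$ built from
$V\times[0,1]$ by attaching handles of indices between $1$ and $s$.
\end{dfn}

A map is \emph{$q$-connected} if it is bijective on $\pi_i$ for $i<q$ and onto on $\pi_q$,
for all base points. Maps from complexes of dimension at most $q$ lift through it up to
homotopy. We use the following standard facts.
\begin{enumerate}[(F1)]
\item A map from a compact $p$-manifold to an $a$-manifold is homotopic to an embedding if
$a\geq2p+1$. Homotopic embeddings of a closed $p$-manifold are ambient isotopic if
$a\geq2p+2$.
\item Let $\nu$ be a vector bundle of rank $r$ over a complex of dimension less than $r$.
Every trivialization of $\nu\oplus\R^l$ is homotopic to the sum of a trivialization of
$\nu$ and the standard one of $\R^l$.
\item A homotopy equivalence of finite complexes with fundamental group $1$ or $\Z$ is
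simple, and simple homotopy equivalences are preserved by gluing \cite{Co}. An
$h$-cobordism of dimension at least $6$ with zero torsion is a product \cite{Ke}.
\end{enumerate}

The next lemma belongs to the theory of stable thickenings \cite{Wa}.

\begin{lem}\label{split}
Let $K$ be a finite complex of dimension at most $q$, and let $f\colon K\to N$ be a map to a
manifold of dimension $a+l$, with $a\geq2q+1$. There are an $a$-manifold $N_0$, an open
embedding $N_0\times\R^l\subset N$, and a homotopy equivalence $K\to N_0$ whose composite
with the inclusion is homotopic to $f$.
\end{lem}
\begin{proof}
We build a compact handlebody $H$ with $H\times D^l\subset N$, with one handle for each cell
of $K$, and let $N_0=\inte H$. Consider a new cell of dimension $j\leq q$. The pair
$(H,\partial H)$ is $(a-q-1)$-connected. So, by general position, the cell is represented by
an embedded disc that meets $H\times D^l$ only along its boundary, which lies in
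$\partial H\times\{0\}$. The $l$ coordinate fields of $D^l$ extend to a normal $l$-frame of
the disc, because the Stiefel manifold of $l$-frames in $\R^{a+l-j}$ is
$(a-j-1)$-connected. The complementary normal directions give the new handle of $H$.
\end{proof}

\section{Torus atlases}
\label{atlases}

\subsection{Definitions and basic properties}

\begin{dfn}
A \textbf{torus atlas} of rank $k$ on a closed manifold $V$ is a finite family of smooth
functions $\rho_i\colon V\to[0,\infty)$ with no common zero, together with an action of a
torus $T_i=\T^k$ on each \textbf{chart} $O_i=\{\rho_i>0\}$, such that:
\begin{enumerate}[(i)]
\item each $T_i$ preserves the restriction to $O_i$ of every $\rho_j$;
\item for every nonempty set $I$ of indices, the actions of the $T_i$ with $i\in I$ commute
on $O_I=\bigcap_{i\in I}O_i$ and define a free action of $T_I=\prod_{i\in I}T_i$.
\end{enumerate}
Its \textbf{multiplicity} is the largest $|I|$ for which $O_I\neq\emptyset$.
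\end{dfn}

A free action of $\T^k$ is an atlas of multiplicity one. Two kinds of open sets will be used
to modify an atlas.

\begin{dfn}
A \textbf{product region} is an open subset $L\times\R^{k+1}\subset V$ on which every
$\rho_i$ is a function on $L$, and whose intersection with each $O_i$ is preserved by $T_i$,
acting on the first factor only.

A \textbf{$q$-carrier} is an open subset $\T^k\times N\subset V$ such that:
\begin{enumerate}[(i)]
\item on it one function $\rho_i$ equals $1$, the others vanish, and $T_i$ acts by
translations of the first factor;
\item there are a finite complex $K$ of dimension at most $q$ and a map
$K\to\{1\}\times N$ whose composite with the inclusion into $V$ is $q$-connected.
\end{enumerate}
\end{dfn}

\begin{lem}\label{newchart}
Let $L\times\R^{k+1}$ be a product region. Let $K\to L$ be a map from a finite complex of
dimension at most $q$ such that $K\to V$ is $q$-connected. Suppose that some compactly
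supported function $\lambda\colon L\to[0,1]$, invariant under all the $T_i$, equals $1$ near
the image of $K$. Then $V$ has an atlas with a $q$-carrier. It agrees with the given atlas
outside the region and has one more chart inside.
\end{lem}
\begin{proof}
Fix an open embedding $\T^k\times\R\subset\R^{k+1}$ and a compactly supported function
$w\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$. Put $\sigma=\lambda w$ on
$L\times\T^k\times\R$, and $\sigma=0$ elsewhere. Replace each $\rho_i$ by
$(1-\sigma)\rho_i$, and add the chart defined by $\sigma$, with the translations of $\T^k$.
The old and new tori act on different factors and preserve all the functions, so this is an
atlas. If $L^\circ$ is the interior of $\{\lambda=1\}$, then
$\T^k\times\big(L^\circ\times(-1,1)\big)$ is a $q$-carrier.
\end{proof}

\begin{lem}\label{start}
If $\T^k$ acts freely on a closed $n$-manifold $V$ and $n\geq2q+2k+2$, then $V$ has an atlas
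of multiplicity at most two with a $q$-carrier.
\end{lem}
\begin{proof}
Apply Lemma~\ref{split} to the $q$-skeleton of $B=V/\T^k$, with $l=k+1$. We obtain
$B_0\times\R^{k+1}\subset B$ with $B_0\to B$ a $q$-connected map. Its preimage is a product
region $L\times\R^{k+1}$, and $L\to V$ is $q$-connected. Hence the $q$-skeleton of $V$ lifts
to $L$. Apply Lemma~\ref{newchart} with $\lambda$ pulled back from $B_0$.
\end{proof}

\subsection{From torus atlases to \texorpdfstring{$k$}{k}-contact structures}

\begin{thm}\label{forms}
Let $k\geq3$. A closed $n$-manifold with a torus atlas of rank $k$ and multiplicity $\mu$ is
$k$-contact if $n>(k+2)\mu$.
\end{thm}
\begin{proof}
Let $Z^i_1,\dots,Z^i_k$ be the generators of $T_i$. We call a form \emph{$T_I$-basic} on an
open set if it is annihilated there by the contractions and Lie derivatives along all the
$Z^i_a$ with $i\in I$.

\smallskip
{\bf (i)}: \emph{Connection forms.}
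Choose $\delta>0$ with $\max_i\rho_i>2\delta$ everywhere, and put $O_i'=\{\rho_i>\delta\}$.
The open sets
$$
\{\rho_i>0\text{ for }i\in I,\ \ \rho_j<\delta\text{ for }j\notin I\}
$$
cover the manifold. They admit a subordinate partition of unity $(\psi_I)$ made of functions
of the $\rho_i$. On $O_I$ choose a principal $T_I$-connection, with $\R^k$-valued components
$\alpha_i^I$, $i\in I$. On $O_i'$ only sets $I$ containing $i$ have $\psi_I\neq0$, so we may
define $\alpha_i=\sum_I\psi_I\alpha_i^I$ there. Then
\begin{equation}\label{conn}
\alpha_i^b(Z^j_a)=\delta_i^j\delta^b_a\,,\qquad \Lie_{Z^j_a}\alpha_i=0
\qquad\text{on }O_i'\cap O_j'\,.
\end{equation}

{\bf (ii)}: \emph{Coefficients.}
Let $\vartheta\geq0$ be a smooth function on $[0,\infty)$ vanishing exactly on
$[0,2\delta]$, and put $r_i=c_i\vartheta(\rho_i)$ with constants $c_i>0$. By Sard's theorem
we can choose the $c_i$ so that, for every $I$ and $i_0\in I$, zero is a regular value of
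\begin{equation}\label{ratios}
\big(\log r_i-\log r_{i_0}\big)_{i\in I\setminus\{i_0\}}\,.
\end{equation}
As $\varepsilon\to0$, the compact sets $\{r_i\geq(1-\varepsilon)\max_jr_j\text{ for }i\in I\}$
decrease to a subset of the zero set of \eqref{ratios}. Fix $\varepsilon\in(0,1)$ so small
that each map \eqref{ratios} is a submersion along the corresponding set.

Take a smooth function $\varphi$ with $\varphi=0$ on $[0,1-\varepsilon]$, $\varphi'>0$ on
$(1-\varepsilon,\infty)$, and $\varphi(1)=1$. The equation $\sum_i\varphi(r_i/F)=1$ defines a
smooth function $F\geq\max_ir_i$. Put
$$
h_i=r_i/F\,,\qquad I(x)=\{i:h_i(x)\geq1-\varepsilon\}\,,\qquad C_I=\{x:I(x)=I\}\,.
$$
Then $1\leq|I(x)|\leq\mu$, and $I(y)\subset I(x)$ for $y$ near $x$. The set $C_I$ lies in the
$T_I$-invariant open set
$$
\Omega_I=\{\rho_i>\delta\text{ for }i\in I,\ \ h_j<1-\varepsilon\text{ for }j\notin I\}\,.
$$
On $\Omega_I$ we have $\sum_{i\in I}\varphi(h_i)=1$, and therefore
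\begin{equation}\label{relation}
\sum_{i\in I}\varphi'(h_i)\,\d h_i=0\,.
\end{equation}
By the choice of $\varepsilon$, near $C_I$ this is the only linear relation among the
$\d h_i$ with $i\in I$, up to scale.

\smallskip
{\bf (iii)}: \emph{The forms and their kernel.}
Call an $\R^k$-valued $1$-form $\beta$ \emph{admissible} if it is $T_{I(x)}$-basic near each
point $x$. For such a $\beta$, define
$$
\eta=\sum_ih_i\alpha_i+\beta\,,\qquad
X_a=\frac{\sum_i\varphi'(h_i)Z^i_a}{\sum_i\varphi'(h_i)h_i}\,.
$$
These are globally defined, since $h_i$ has support in $O_i'$. By \eqref{conn}, near $C_I$
the form $\eta-\sum_{i\in I}h_i\alpha_i$ is $T_I$-basic, and
$$
\d\eta=\sum_{i\in I}\d h_i\wedge\alpha_i+\omega
$$
with $\omega$ a $T_I$-basic form. In particular
\begin{equation}\label{contr}
i(Z^i_a)\,\d\eta^b=-\delta_a^b\,\d h_i\qquad(i\in I)\,.
\end{equation}
It follows that $\eta^b(X_a)=\delta^b_a$ and, by \eqref{relation}, that $i(X_a)\d\eta=0$.

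Near $C_I$ consider the vector bundle
$$
E=\Big(\bigcap_{i\in I}\ker\d h_i\Big)\Big/\big\langle Z^i_a: i\in I,\ 1\leq a\leq k\big\rangle\,,
$$
of rank $r=n-(k+1)|I|+1$. Suppose that $\omega^1,\dots,\omega^k$ have no common kernel on
$E_x$, where $x\in C_I$. We claim that \eqref{reeb} holds at $x$. Indeed, let
$i(v)\d\eta=0$. By \eqref{contr}, $\d h_i(v)=0$ for $i\in I$. The class of $v$ in $E_x$ then
lies in the common kernel of the $\omega^b$, so $v=\sum c_i^aZ^i_a$. Now \eqref{contr} gives
$\sum_ic_i^b\,\d h_i=0$ for every $b$. Thus $(c_i^b)_{i\in I}$ is proportional to
$(\varphi'(h_i))_{i\in I}$, which means that $v\in\langle X_1,\dots,X_k\rangle$.

\smallskip
{\bf (iv)}: \emph{Choice of $\beta$.}
The fields $X_a$ do not depend on $\beta$ and always lie in the kernel of $\d\eta$. Hence
\eqref{reeb} is an open condition on the point and, in the $C^1$ topology, on $\beta$. We
achieve it on the closed sets $\{|I(x)|\geq p\}$ by downward induction on $p$, starting
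with $\beta=0$.

Assume that \eqref{reeb} holds on a compact neighbourhood $G$ of $\{|I(x)|>p\}$, and let
$|I|=p$. The set $C_I\setminus\inte G$ is compact, and so is its $T_I$-saturation
$C\subset C_I$. Choose an invariant neighbourhood $\Omega\subset\Omega_I$ of $C$ on which
the description in (iii) is valid. The quotient $Q=\Omega/T_I$ is a manifold of dimension
$r+p-1$. The bundle $E$ descends to a subbundle of its tangent bundle, and $\omega$ descends
to $Q$.

There is a finite-dimensional space of compactly supported $\R^k$-valued $1$-forms on $Q$
whose differentials span $\Lambda^2E^*\otimes\R^k$ at every point near $C/T_I$. Their
pull-backs are admissible, because $I(y)\subset I$ on $\Omega_I$. Adding one of them to
$\beta$ adds its differential to $\omega$.

The $k$-tuples of $2$-forms on $\R^r$ that annihilate a given line form a linear subspace of
codimension $k(r-1)$, and the lines depend on $r-1$ parameters. So the tuples with a common
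kernel form a smooth image of codimension at least $(k-1)(r-1)$. Since $k\geq3$ and
$r-1=n-(k+1)p>p$, we have
$$
(k-1)(r-1)>r+p-1=\dim Q\,.
$$
By Sard's theorem, almost every form in our finite-dimensional space gives an $\omega$ with
no common kernel on $E$ along $C$. A small one also preserves \eqref{reeb} on $G$. Its
support misses $C_{I'}$ for every other $I'$ with $|I'|=p$, so we can treat these sets one
after another. This completes the induction.
\end{proof}

\section{Surgery}
\label{sect-surgery}

\subsection{Toral surgeries}

Let $P=\T^k\times S^{j-1}$, with $j\geq1$, and let $P\times D^c\subset V$ be an embedding of
codimension zero. The corresponding \textbf{toral surgery} replaces $P\times D^c$ by
$\T^k\times D^j\times S^{c-1}$. Its trace is homotopy equivalent to
$V\cup_P(\T^k\times D^j)$, and the new manifold is included in the trace by a
$(c-1)$-connected map. The embedding need not be related to any atlas on $V$.

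\begin{prop}\label{toral}
Let $n\geq2q+2k+2$, and let $V'$ be obtained from the closed $n$-manifold $V$ by a toral
surgery with $k+j\leq q$. If $V$ has an atlas of rank $k$ and multiplicity at most three
with a $q$-carrier, then so does $V'$.
\end{prop}
\begin{proof}
{\bf (i)}: \emph{Position of the surgery.}
Let $\T^k\times N$ be the carrier, belonging to the chart $O_i$, and let $K\to N$ be the
associated map. Lemma~\ref{split} gives $N_0\times\R^{k+1}\subset N$ with $N_0\simeq K$ and
$\dim N_0=n-2k-1\geq2q+1$. The map $N_0\to V$ is $q$-connected and $\dim P\leq q-1$. By (F1)
we may therefore assume, after an isotopy, that $P$ is embedded in
$\{1\}\times N_0\times\{0\}$.

Its normal bundle in $N_0$ has rank $r\geq q+2$. By (F2) and the uniqueness of tubular
neighbourhoods, we may also assume that the surgery is performed on
$$
D^k\times(P\times D^r)\times D^{k+1}\ \subset\ \T^k\times N_0\times\R^{k+1}\,.
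$$
Here $P\times\R^r\subset N_0$ is a tubular neighbourhood, and $D^k\subset\T^k$ is a small
disc around~$1$.

\smallskip
{\bf (ii)}: \emph{An atlas on $V'$.}
Take compactly supported functions $w_1\colon\R^r\to[0,1]$ and
$w_2\colon\R^{k+1}\to[0,1]$, equal to $1$ on the balls of radius $2$. Put $\sigma=w_1w_2$ on
$\T^k\times(P\times\R^r)\times\R^{k+1}$, and $\sigma=0$ elsewhere. Replace $\rho_i$ by
$(1-\sigma)\rho_i$, and add the chart defined by $\sigma$, with the torus $T'$ that
translates the factor $\T^k$ of $P$. The tori $T_i$ and $T'$ act on different factors, and
no other chart meets the carrier. So this is an atlas.

Near the set to be removed only the new chart is present, and $\sigma=1$. The action of $T'$
extends by translations over the piece $\T^k\times D^j\times S^{c-1}$ that is glued in.
Extending $\sigma$ by $1$, we obtain an atlas on $V'$.

\smallskip
{\bf (iii)}: \emph{A new carrier.}
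Let $L=\T^k\times N_0$, and let $L'$ be the result of the toral surgery on
$D^k\times P\times D^r\subset L$. Since
$$
\partial(D^{k+r}\times D^{k+1})\supset S^{k+r-1}\times\inte D^{k+1}\,,
$$
the manifold $V'$ contains $L'\times\inte D^{k+1}$ as an open subset. It is a product region,
because $w_2=1$ on $D^{k+1}$, and it meets only the charts of $T_i$ and $T'$.

Let $L^+$ and $V^+$ be the traces of the two surgeries. The inclusions $L'\to L^+$ and
$V'\to V^+$ are $(q+1)$-connected. Put $K'=K\cup_P(\T^k\times D^j)$, using a cellular map
homotopic to $P\to N_0\simeq K$. This complex has dimension at most $q$, and it maps to
$L^+$. The composite $K'\to V^+$ is $q$-connected, because $K\to V$ is and the same piece has
been attached to both. Hence $K'\to L^+$ lifts to $L'$, and the resulting map $K'\to V'$ is
$q$-connected.

Choose a compactly supported function $N_0\to[0,1]$ equal to $1$ on a large compact set that
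contains $P\times\operatorname{supp}w_1$. It defines a compactly supported function
$\lambda$ on $L'$, equal to $1$ on the glued piece and invariant under $T_i$ and $T'$. If the
compact set is large enough, $\lambda=1$ near the image of $K'$. Lemma~\ref{newchart} now
provides a $q$-carrier. The new chart overlaps only those of $T_i$ and $T'$, so the
multiplicity is still at most three.
\end{proof}

\subsection{Trading cells for toral cells}

A \textbf{toral cell of index $j$} is a copy of $\T^k\times D^j$ attached to a complex along
a map of $\T^k\times S^{j-1}$ that is constant on $\T^k\times\{*\}$, for some point
$*\in S^{j-1}$. Its characteristic map is null-homotopic.

\begin{prop}\label{cells}
Let $Y$ be a finite connected complex obtained from a subcomplex $A$ by attaching cells of
dimensions between $1$ and $s$, with $\chi(Y)=\chi(A)$. There is a complex $A'$, obtained
from $A$ by successively attaching toral cells of index at most $s+2$, and a simple homotopy
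equivalence $A'\to Y$ relative to $A$.
\end{prop}
\begin{proof}
For a polynomial $p=\sum_{i\geq1}p_it^i$ with nonnegative integer coefficients, let $S(p)$
be the wedge with $p_i$ spheres of dimension $i$. We use two operations.

First, attach $\T^k\times D^1$ by mapping each end to a point. Up to homotopy, this adds a
$1$-cell joining the two points, together with a wedge summand
$\Sigma\T^k\simeq S\big(t((1+t)^k-1)\big)$.

Second, let $j\geq2$. The quotient of $\T^k\times S^{j-1}$ by $\T^k\times\{*\}$ is
$$
\T^k_+\wedge S^{j-1}\ \simeq\ S\big(t^{j-1}(1+t)^k\big)\,,
$$
and the corresponding quotient of $\T^k\times D^j$ is contractible. Attaching a toral cell of
index $j$ therefore amounts to forming the mapping cone of a based map defined on this wedge,
and every based map can be used. By repetition:
\begin{itemize}
\item[($*$)] if $u_0$ has nonnegative integer coefficients, no constant term and degree at
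most $s+1$, then the mapping cone of any based map defined on $S\big((1+t)^ku_0\big)$ can be
obtained by attaching toral cells of index at most $s+2$.
\end{itemize}
All these equivalences are simple by (F3), since they are glued from equivalences between
complexes with fundamental group $1$ or $\Z$. So is the cancellation of a wedge summand
against the cone on it.

Let $c_j$ be the number of $j$-cells of $Y$ outside $A$, and put $c=\sum c_jt^j$. Then
$c(-1)=0$, and we may assume $s\geq2$. Realize the $1$-cells by the first operation, after
which the complex is connected. Realize each $j$-cell with $j\geq2$ by the second operation,
using its attaching map on $S^{j-1}$ and the constant map on the other spheres. We obtain
$$
Y\vee S(p)\,,\qquad p=\big((1+t)^k-1\big)\,c\,.
$$
It remains to remove $S(p)$. Since $p(-1)=0$, we have $p=(1+t)g$, where $g$ is an integer
polynomial with terms of degrees between $2$ and $s+k-1$. Put
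$$
u=C\,(1+t)^k(t^2+\dots+t^s)\,,
$$
with the integer $C$ so large that $u+g$ and $u-g$ have nonnegative coefficients. We apply
($*$) three times.
\begin{enumerate}
\item The cone on the constant map of $S(2u/t)$ gives
$$
Y\vee S(p+2u)=Y\vee S(u+g)\vee S(p+u-g)\,.
$$
\item Map $S(2u)=S(u+g)\vee S(u-g)$ by the inclusion on the first summand and by the constant
map on the second. The cone gives
$$
Y\vee S\big(p+u-g+t(u-g)\big)=Y\vee S\big((1+t)u\big)\,.
$$
\item The cone on the inclusion of $S\big((1+t)u\big)$ gives $Y$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The surgery theorem}

\begin{thm}[Surgery theorem]\label{surgery}
Let $\T^k$ act freely on a closed $n$-manifold $V$, and let $M$ be obtained from $V$ by
surgeries of index at most $s$, with trace $W$. Suppose that
$$
n\geq2s+4k+6\,,\qquad \chi(W)=0\,.
$$
Then $M$ has a torus atlas of rank $k$ and multiplicity at most three. If $k\geq3$, then $M$
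carries a $k$-contact structure.
\end{thm}
\begin{proof}
Put $q=s+k+2$, so that $n\geq2q+2k+2$. Since $\chi(V)=0=\chi(W)$, Proposition~\ref{cells}
applies to the relative complex defined by the handles of $W$. It gives complexes
$V=A_0\subset A_1\subset\dots\subset A_l$ and a simple homotopy equivalence
$\phi\colon A_l\to W$ relative to $V$. Each $A_{i+1}$ is obtained from $A_i$ by attaching one
toral cell, of dimension at most $q$.

We realize these complexes inside $W$. More precisely, we construct cobordisms
$W_0\subset\dots\subset W_l\subset W$, from $V$ to closed manifolds $V_i\subset\inte W$, and
simple homotopy equivalences $A_i\to W_i$ that are homotopic in $W$, relative to $V$, to the
restrictions of $\phi$. Each $W_i$ will have handles of index at most $q$. Let $W_0$ be a
collar of $V$.

Given $W_i$, the next toral cell determines a map of pairs
$$
(\T^k\times D^j,\ \T^k\times S^{j-1})\longrightarrow(W,W_i)\,.
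$$
Since $2q<n+1$, it can be pushed off $V$ and the cores of the handles of $W_i$, hence out of
the interior of $W_i$. It can then be made an embedding that meets $W_i$ transversally,
exactly along its boundary. The map is null-homotopic in $W$, and $\T^k\times D^j$ is
parallelizable, so the normal bundle is stably trivial. By (F2) it is trivial. Let $W_{i+1}$
be the union of $W_i$ and a tubular neighbourhood of the embedded cell. This adds ordinary
handles of index at most $k+j\leq q$, and $V_{i+1}$ is obtained from $V_i$ by a toral
surgery.

By Lemma~\ref{start} and Proposition~\ref{toral}, every $V_i$ has an atlas of multiplicity at
most three with a $q$-carrier.

Let $C$ be the closure of $W\setminus W_l$. The inclusion $W_l\to W$ is a simple homotopy
equivalence. All handles of $W_l$ and $W$ have index at most $q\leq n-2$, so the inclusions
$V_l\to W_l$, $C\to W$ and $M\to W$ induce isomorphisms of fundamental groups. By excision in
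the universal covers and (F3), $V_l\to C$ is a simple homotopy equivalence. By duality, $C$
is an $h$-cobordism. Thus $C$ is a product and $M$ is diffeomorphic to $V_l$.

Finally, $n>3(k+2)$, so Theorem~\ref{forms} applies when $k\geq3$.
\end{proof}

The theorem has content even for manifolds that are not presented in terms of a torus action.

\begin{prop}\label{boundary}
Let $U$ be a compact connected $(n+1)$-manifold with a handle decomposition of indices at
most $s$, where $k+1\leq s<n$. Then $\partial U$ is obtained from $\T^k\times S^{n-k}$ by
surgeries of index at most $s$, with a trace $W$ such that $\chi(W)=\chi(U)$.
\end{prop}
\begin{proof}
We may assume that $U$ has a single $0$-handle. Embed $\T^k\times D^1$ in the interior of
$D^{k+1}$. The disc is obtained from this submanifold by attaching handles of indices between
$1$ and $k+1$. Multiplying by $D^{n-k}$, the $0$-handle of $U$ is obtained in the same way
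from $\T^k\times D^{n+1-k}$. Let $W$ be the complement in $U$ of the interior of a slightly
smaller copy of $\T^k\times D^{n+1-k}$.
\end{proof}

\section{Existence criteria}
\label{existence}

\subsection{Odd dimensions}

For even $n$ the hypothesis $\chi(W)=0$ is necessary, since $\chi(M)=2\chi(W)$. For odd $n$
it can be weakened. We need manifolds with a free action that can absorb an even Euler
characteristic.

\begin{lem}\label{double}
Let $k\geq3$, let $n\geq4^{k+2}$ be odd, and let $e\in\Z$. There is a closed $n$-manifold
$V_0$ with a free action of $\T^k$ such that $S^n$ is obtained from $V_0$ by surgeries of
index at most $n/2-2k-3$, with a trace of Euler characteristic $1-2e$.
\end{lem}
\begin{proof}
{\bf (i)}: \emph{A representation.}
Put $m=(n-5)/2$. Let $\T^k$ act diagonally on $\C^m$, using as weights the $2^k-1$ nonzero
vectors of $\{0,1\}^k$, each at most $\lceil m/(2^k-1)\rceil$ times. A point has trivial
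stabilizer exactly when the weights of its nonzero coordinates generate $\Z^k$.

A set of weights that does not generate lies in the kernel of a nonzero homomorphism
$\Z^k\to\Z/p$. Pair the vertices of the cube $\{0,1\}^k$ along a direction on which this
homomorphism is nonzero. At most one vertex of each pair is in the kernel, and $0$ is one of
them. So the kernel contains at most $2^{k-1}-1$ weights. Hence the points with nontrivial
stabilizer form a union $E$ of coordinate subspaces, of complex dimension at most
$$
m'=(2^{k-1}-1)\Big\lceil\frac m{2^k-1}\Big\rceil\leq\frac m2-\frac m{2^{k+1}}+2^{k-1}\,.
$$
Put $s_0=2m'+6$. Since $m\geq2^{2k+2}\geq2^{k-1}(2^{k+1}+4k+15)$, we have
\begin{equation}\label{szero}
2(s_0+1)+4k+6\leq n\,.
\end{equation}

{\bf (ii)}: \emph{A double.}
By attaching trivial $2$-handles and $3$-handles to a ball, construct a simply connected
compact domain $F\subset\R^6$ with connected boundary and $\chi(F)=e$. After a small isotopy,
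$F=\{g\leq0\}$ for a polynomial $g$ with regular value $0$. Put
$$
Y=\{(x,z)\in\R^6\times\C^m: g(x)+|z|^2\leq0\}\cong F\times D^{2m}\,,\qquad
\Sigma=\partial Y\,.
$$
The $n$-manifold $\Sigma$ is simply connected, and $\T^k$ acts freely on it outside
$\Sigma_0=\Sigma\cap(\R^6\times E)$. The set $\Sigma_0$ is connected and has dimension at
most $s_0-1$. Its Euler characteristic equals that of the fixed set $\partial F$, which is
zero.

The set $E$ is the zero set of a nonnegative invariant polynomial $f$, a product of sums of
terms $|z_i|^2$. For small $\varepsilon>0$, the set $R=\Sigma\cap\{f\leq\varepsilon\}$ is a
compact invariant manifold that deformation retracts onto $\Sigma_0$, and
$G=\Sigma\setminus\inte R$ is a deformation retract of $\Sigma\setminus\Sigma_0$ \cite{Du}.
Since $\Sigma_0$ has codimension at least three, $G$ is simply connected. The
Mayer--Vietoris sequence of $\Sigma=R\cup G$ shows that $\partial G$ is connected.

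Let $V_0$ be the double of $G$. It is simply connected and carries a free action. It bounds
the manifold $U_0$ formed by two copies of $Y$ joined by $R\times[0,1]$. This manifold is
simply connected, it has the homotopy type of a complex of dimension at most $s_0$, and
$\chi(U_0)=2\chi(Y)-\chi(R)=2e$. It is stably parallelizable, being a submanifold of
codimension zero of the double of $Y$.

\smallskip
{\bf (iii)}: \emph{Surgery to the sphere.}
By duality, $V_0\to U_0$ is $(n-s_0)$-connected. Together with \eqref{szero}, this allows us
to represent homotopy classes of dimension at most $s_0$ by embedded spheres in the boundary.
As in \cite{KM}, we attach handles along them with framings that preserve stable
parallelizability; the same connectivity estimate holds after each step. Handles of index at
most $s_0$ make $U_0$ an $(s_0-1)$-connected complex of dimension at most $s_0$, up to
homotopy. This is a wedge of $s_0$-spheres, and handles of index $s_0+1$ make it
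contractible. The boundary remains simply connected, so the result is a disc by the
$h$-cobordism theorem. The attached handles form a cobordism from $V_0$ to $S^n$ of Euler
characteristic $1-\chi(U_0)=1-2e$.
\end{proof}

\begin{thm}\label{odd}
Let $k\geq3$, and let $n\geq4^{k+2}$ be odd. Then Theorem~\ref{surgery} remains true if
$\chi(W)$ is only assumed to be even.
\end{thm}
\begin{proof}
Apply Lemma~\ref{double} with $2e=\chi(W)$. Starting from $V\sqcup V_0$, first turn $V_0$
into $S^n$. Then attach a $1$-handle to obtain $V\#S^n=V$, and finally attach $W$. The total
trace is connected, its handles have index at most $n/2-2k-3$, and its Euler characteristic
is $(1-2e)-1+\chi(W)=0$. Theorem~\ref{surgery} applies.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{thm}[Existence theorem]\label{classification}
Let $k\geq3$ and $n\geq2s+4k+6$. Let $M$ be obtained from a closed $n$-manifold with a free
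action of $\T^k$ by surgeries of index at most $s$. This holds, for instance, if $s\geq k+1$
and $M$ bounds a compact connected manifold with handles of index at most $s$.
\begin{enumerate}[(i)]
\item If $n$ is even, then $M$ is $k$-contact if, and only if, $\chi(M)=0$.
\item If $n\equiv1\pmod4$, $n\geq4^{k+2}$, and $M$ is orientable, then $M$ is $k$-contact
if, and only if, $\kappa(M)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary by \eqref{reeb} and Theorem~\ref{atiyah}. Let $V$ be the
manifold with the free action, and let $W$ be the trace.

If $n$ is even, then $2\chi(W)=\chi(V)+\chi(M)=\chi(M)$, and Theorem~\ref{surgery} gives (i).

In case (ii), $W$ is orientable, because $\pi_1(M)\to\pi_1(W)$ is onto. The exact sequence
of $(W,\partial W)$ and duality show that $\kappa(\partial W)-\chi(W)$ is congruent modulo
$2$ to the rank of the real intersection form of $W$. This form is skew-symmetric, since
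$\dim W\equiv2\pmod4$, so its rank is even. Moreover $\kappa(V)=0$ by Theorem~\ref{atiyah}.
Hence $\chi(W)\equiv\kappa(M)\pmod2$, and Theorem~\ref{odd} applies.
\end{proof}

\begin{obs}
Under the hypotheses of (i) or (ii), a manifold with two everywhere independent vector fields
is already $k$-contact. In particular, no almost complex structure is needed, in contrast
with the case $k=1$.
\end{obs}

\section{Examples}
\label{examples}

In this section $k\geq3$. The first three examples use Proposition~\ref{boundary}.

\begin{exmpl}[Sphere bundles]
Let $N$ be any closed connected manifold of dimension $m$, and let $M$ be the sphere bundle of
a vector bundle over $N$, with fibre $S^b$, where $b\geq m+6k+8$. The disc bundle has handles
of index at most $m$, so we can take $s=\max(m,k+1)$. If $\chi(N)=0$, then $M$ is
$k$-contact. For even $b$ the converse also holds. If $m+b\geq4^{k+2}$ is odd, it suffices
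that $\chi(N)$ be even.

In particular, $S^3\times S^{2j}$ is $k$-contact when $2j\geq6k+11$. This manifold admits no
locally free action of $\T^2$, because the dimension of such a torus is at most
$\dim\pi_{\rm odd}\otimes\mathbb Q-\dim\pi_{\rm even}\otimes\mathbb Q=1$ \cite{AH}. So
arbitrarily large values of $k$ occur on simply connected manifolds of toral rank one.
\end{exmpl}

\begin{exmpl}[Connected sums of products of spheres]
Let $n\geq6k+8$, and let
$$
M=(S^{p_1}\times S^{n-p_1})\,\#\cdots\#\,(S^{p_l}\times S^{n-p_l})\,,\qquad
1\leq p_i\leq n/2-2k-3\,.
$$
It bounds a handlebody of Euler characteristic $1+\sum_i(-1)^{p_i}$. If $n$ is even, $M$ is
$k$-contact exactly when $\sum_i(-1)^{p_i}=-1$. If $n\geq4^{k+2}$ is odd, $M$ is $k$-contact
whenever $l$ is odd, and for $n\equiv1\pmod4$ only then.
\end{exmpl}

\begin{exmpl}[Fundamental groups]
Given a finitely presented group and $n\geq6k+8$, realize a presentation by an
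$(n+1)$-dimensional handlebody with handles of index at most $2$. Add trivial $2$-handles or
$3$-handles until the Euler characteristic vanishes. The boundary is a closed $k$-contact
$n$-manifold with the given fundamental group.
\end{exmpl}

\begin{exmpl}[Sums of manifolds with torus actions]
Let $V_1$ and $V_2$ be closed connected $n$-manifolds with free actions of $\T^k$, for
instance compact Lie groups of rank at least $k$, with $n\geq4k+10$. The manifold
$V_1\#V_2\#(S^2\times S^{n-2})$ is obtained from $V_1\sqcup V_2$ by attaching one $1$-handle
and one $2$-handle. By Theorem~\ref{surgery} it is $k$-contact.
\end{exmpl}

\section{Conclusions and outlook}

For $k\geq3$, we have shown that $k$-contact structures can be carried from free torus
actions through arbitrary surgeries of index at most $n/2-2k-3$, subject to a single
condition on the Euler characteristic of the trace. The Reeb fields obtained in this way are
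tangent to local torus actions, although the manifold need not admit a global locally free
action of $\T^2$. In the cases covered by Theorem~\ref{classification}, the classical
obstructions to two independent vector fields are the only ones.

Three questions are left open. The first is the case $k=2$. The torus atlases of
Theorem~\ref{surgery} still exist, but the dimension count in Theorem~\ref{forms} fails,
since two generic $2$-forms may have a common kernel along a curve. The second concerns
handles whose index is within about $2k$ of the middle dimension, where general position is
no longer available. The third is the case $n\equiv3\pmod4$ with $\chi(W)$ odd. It contains
the spheres, so any answer must take into account the Radon--Hurwitz bound on the number of
independent vector fields.

\end{document}
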